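\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
The homogenization law for adjacent eigenvalues
of non-Hermitian random matrices
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section{Abstract}
\label{sec-Abstract}
We consider the second difference formed by a complex eigenvalue and its
two nearest neighbours. For the $3\times3$ Ginibre ensemble its density is
known to be largest at zero, which is Duras's homogenization law, Ref.~[1].
We prove this law for an eigenvalue at the centre of the spectrum in every
dimension $N\geq3$, including $N=\infty$. It holds in a stronger form:
conditionally on any value of the mean squared distance to the two
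neighbours, the density has its unique maximum at zero. We also prove the
law for a uniformly chosen eigenvalue of a large Ginibre matrix. The
limiting density has a conical peak, decays as
$\exp(-(1+o(1))|w|^{4}/64)$, and is universal for complex matrices with
independent entries. The proof starts from the known joint density of the
two neighbours, Ref.~[2], and uses inequalities for Erlang's loss function.

\medskip
[1] M. M. Duras, {\em J. Opt. B: Quantum Semiclass. Opt.} {\bf 2},
287--291, 2000.

[2] I. G. Dusa, T. Wettig, {\em Phys. Rev. E} {\bf 105}, 044144, 2022.

\section{Introduction}
\label{sec-Introduction}
A standard model of a dissipative quantum system is an $N\times N$ matrix
with independent standard complex Gaussian entries. Its eigenvalues
$Z_1,\dots,Z_N$ have the joint density \cite{Ginibre}
\begin{equation}
P(z_1,\dots,z_N)=\prod_{j=1}^{N}\frac{1}{\pi\,j!}\;
\prod_{i<j}|z_i-z_j|^{2}\;\exp\Big(-\sum_{j=1}^{N}|z_j|^{2}\Big).
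\label{jpdf}
\end{equation}
This is also the Gibbs weight of a planar Coulomb gas at inverse
temperature $2$.

For real levels $E_1<E_2<\dots$, the second difference
$E_{i+2}-2E_{i+1}+E_i$ measures how far three adjacent levels are from
equal spacing \cite{DurasSokalski}. Duras \cite{Duras2000,Duras2003}
introduced its complex version $Z_3-2Z_2+Z_1$. For $N=3$ he found the
density
\begin{equation}
\frac{|w|^{4}+24}{576\,\pi}\,\exp(-|w|^{2}/6),
\label{duras}
\end{equation}
whose global maximum is at $w=0$. He named this property the homogenization
law. For $N>3$ he kept an arbitrary labelling of the eigenvalues. The three
points are then typically at distances of order $\sqrt N$ and are no longer
adjacent. Moreover, his formula for general $N$ retains only the diagonal
term of the three-point determinant, so it omits level repulsion.

We keep the adjacency. Let $Z$ be an eigenvalue, and let $Z'$ and $Z''$ be
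the two other eigenvalues closest to it. Define
\begin{equation}
W=Z'-2Z+Z'',\qquad X=\tfrac12\big(|Z'-Z|^{2}+|Z''-Z|^{2}\big).
\label{WX}
\end{equation}
Thus $W$ is the second difference, and $X$ measures the size of the triple.
In the Coulomb gas, $W=0$ means that a charge lies midway between its two
nearest neighbours. If $N=3$ and $Z$ is chosen uniformly, then $W$ has the
density (\ref{duras}).

On the real line the joint density of the ordered Gaussian levels is
log-concave \cite{BKM,Johnston}. Together with reflection symmetry, this
gives the homogenization law for the central triple. The density
(\ref{jpdf}) is not log-concave, so a different argument is needed.

The triple $Z,Z',Z''$ also defines the complex spacing ratio of S\'a,
Ribeiro and Prosen \cite{SRP}. Exact formulae for that ratio, with $Z$
conditioned to lie at the origin, are given in
\cite{DusaWettig,Akemann,Kawabata}. They are sums with a growing number of
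terms, and they have been used to evaluate moments and marginal densities.
We take the joint density of the neighbours from this literature. Our
contribution is an inequality for it, valid at every scale and in every
dimension. To our knowledge, the homogenization law for adjacent complex
eigenvalues has not been proved before for any $N>3$.

\section{Second Difference Distributions}
\label{sec-second-difference-pdf}

\subsection{Formulae and results}
For $x>0$ and $k\geq0$ put
\begin{equation}
q_k(x)=e^{-x}\frac{x^{k}}{k!},\qquad Q_k(x)=\sum_{j=0}^{k}q_j(x),\qquad
B_k(x)=\frac{q_k(x)}{Q_k(x)}.
\end{equation}
The function $B_k$ is Erlang's loss function. Put $n=N-1$ and
\begin{equation}
H=\prod_{k=1}^{n}Q_k,\quad
\cO=\sum_{\substack{1\leq k\leq n\\ k\ \mathrm{odd}}}B_k,\quad
\cE=\sum_{\substack{1\leq k\leq n\\ k\ \mathrm{even}}}B_k,\quad
S=\sum_{k=3}^{n}B_k .
\end{equation}

Condition the ensemble to have an eigenvalue $Z=0$. The other $n$
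eigenvalues then have the density $|\det\varphi_k(z_j)|^{2}/n!$, where
$\varphi_k(z)=z^{k}e^{-|z|^{2}/2}/\sqrt{\pi k!}$ and $1\leq k\leq n$. Let
$J(a,b;r)$ be the density of finding two of them at $a$ and $b$, and all
the rest outside the disc $|z|\leq r$. Expand the determinant along the
rows of $a$ and $b$. Outside the disc the $\varphi_k$ are orthogonal, with
squared norms $Q_k(r^2)$. This gives the known formula
\cite{DusaWettig,Akemann,Kawabata}
\begin{equation}
J(a,b;r)=\frac{e^{-|a|^{2}-|b|^{2}}}{\pi^{2}}
\sum_{1\leq k<l\leq n}\frac{|a^{k}b^{l}-a^{l}b^{k}|^{2}}{k!\,l!}
\prod_{\substack{1\leq j\leq n\\ j\neq k,l}}Q_j(r^{2}).
\label{J}
\end{equation}
It converges locally uniformly as $n\to\infty$. The case $N=\infty$
describes the infinite Ginibre process seen from a typical point.

Taken in random order, the two neighbours have the density
$\frac12J(a,b;r_*)$, where $r_*=\max(|a|,|b|)$. Write
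\[
a=\frac w2+d,\qquad b=\frac w2-d,\qquad x=\frac{|w|^{2}}4+|d|^{2}.
\]
The map $(w,d)\mapsto(a,b)$ has Jacobian one. Let $\langle\cdot\rangle$
denote the average over the argument of $d$. The joint density of $(W,X)$
and the density of $W$ are
\begin{equation}
F_N(w,x)=\frac{\pi}{2}\,\langle J(a,b;r_*)\rangle\quad(|w|^{2}<4x),\qquad
f_N(w)=\int_{|w|^{2}/4}^{\infty}F_N(w,x)\,dx .
\label{F}
\end{equation}

\begin{theorem}
\label{thm1}
Let $N\in\{3,4,\dots,\infty\}$. Whenever $0<|w|^{2}<4x$,
\begin{equation}
F_N(w,x)<F_N(0,x)=\frac{2}{\pi}\,H(x)\,\cE(x)\,\cO(x).
\label{main}
\end{equation}
Consequently, for every $w\neq0$,
\begin{equation}
f_N(w)<\frac{2}{\pi}\int_{|w|^{2}/4}^{\infty}H\cE\cO\,dx
<\frac{2}{\pi}\int_{0}^{\infty}H\cE\cO\,dx=f_N(0).
\label{marginal}
\end{equation}
\end{theorem}

Next we remove the conditioning. Let $g_N$ be the density of $W$ when $Z$
is chosen uniformly among the eigenvalues in (\ref{jpdf}). Thus $g_3$ is
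(\ref{duras}).

\begin{theorem}
\label{thm2}
{\rm(i)} As $N\to\infty$, $g_N\to f_\infty$ uniformly on ${\bf C}$.

{\rm(ii)} There are constants $c,C>0$ such that, for all $N\geq4$ and
$|w|\leq\frac12$,
\begin{equation}
g_N(w)\leq g_N(0)-c|w|+C|w|^{2}.
\label{cusp}
\end{equation}
The same inequality holds for $f_\infty$.

{\rm(iii)} There is an $N_0$ such that, for $N\geq N_0$, the origin is the
unique global maximum of $g_N$.

{\rm(iv)} As $|w|\to\infty$, $\log f_\infty(w)\sim-|w|^{4}/64$.
\end{theorem}

\begin{corollary}
\label{cor}
Let the matrix entries be independent copies of a fixed complex random
variable. Assume that its real and imaginary parts are independent and
centred, with variance $\frac12$ and all moments finite. Choose $Z$
uniformly among the eigenvalues, and break any ties in (\ref{WX})
arbitrarily. As $N\to\infty$, $W$ converges in distribution to the law
with density $f_\infty$.
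\end{corollary}

The proof of Theorem~\ref{thm1} compares two effects. At fixed $x$, moving
away from $w=0$ activates the terms of (\ref{J}) with $k+l$ even, which
vanish at $w=0$. It also pushes one neighbour outwards, so that a larger
disc must be empty. We show that the losses always exceed the gains.

\subsection{Erlang's loss function}
Directly from the definitions,
\begin{equation}
kB_k=xB_{k-1}(1-B_k),\qquad (\log Q_k)'=-B_k,\qquad
\frac1{B_k}=\int_0^\infty e^{-s}\Big(1+\frac sx\Big)^{k}ds .
\label{erlang}
\end{equation}
The integral shows that $B_k$ increases with $x$, decreases with $k$, and
satisfies $B_kB_{k+2}\leq B_{k+1}^{2}$. The quantity
$kB_k/B_{k-1}=x(1-B_k)$ is the mean of a Poisson variable conditioned to be
at most $k$. Hence $B_k/B_{k-1}$ increases with $x$. We also use Messerli's
theorem \cite{Messerli}: for every $x>0$ and $k\geq1$,
\begin{equation}
2B_k\leq B_{k-1}+B_{k+1}.
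\label{convex}
\end{equation}
At $x=2$ the values of $B_1,\dots,B_4$ are $\frac23$, $\frac25$,
$\frac4{19}$, $\frac2{21}$. Throughout, we write
\[
m=\min(x,n-1),\qquad A(\eps)=\int_x^{x(1+\eps)}S(v)\,dv,\qquad
\tau=\frac{\cO-\cE}{\cE}\geq0 .
\]

\begin{lemma}
\label{lem-hole}
Let $5\leq n\leq\infty$ and $0\leq\eps\leq1$. Then
\begin{align}
A(\eps)&\geq\tfrac17(3x^{2}-2x)\,\eps^{2} &&\text{if }1\leq x\leq2,
\label{A1}\\
A(\eps)&\geq\tfrac14m(m-1)\,\eps+\tfrac18m^{2}\eps^{2} &&\text{if }x\geq2.
\label{A2}
\end{align}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
S(v)\geq\tfrac27(v-1)\qquad(1\leq v\leq5).
\label{S1}
\end{equation}
By the Cauchy--Schwarz inequality, $S\geq36/T$, where
$T=9/B_3+4/B_4+1/B_5$. With $u=1/v$, (\ref{erlang}) gives
\begin{gather*}
T=14+48u+122u^{2}+210u^{3}+216u^{4}+120u^{5},\\
(v-1)T=14v+34+74u+88u^{2}+6u^{3}-96u^{4}-120u^{5}.
\end{gather*}
It suffices to bound the last expression by $126$. On $[2,5]$ we drop the
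two negative terms. What remains is convex in $v$ and is less than $123$ at
both endpoints. On $[1,2]$ we have
\[
14v+34\leq62,\quad 74u-120u^{5}<36,\quad
88u^{2}+6u^{3}-96u^{4}\leq94u^{2}-96u^{4}<24 .
\]
This proves (\ref{S1}). Integrating it and using $\eps\geq\eps^2$ gives
(\ref{A1}).

Now let $x\geq2$. Since $S$ is increasing,
$A(\eps)\geq\int_m^{m(1+\eps)}S(v)\,dv$. This interval of integration lies
in $[2,2n-2]$. Inequality (\ref{A2}) follows if we may replace $S(v)$ by
$(v-1)/4$ in the integral. For $v\leq5$ we may do so by (\ref{S1}).

Since $B_0=1$ and $B_1(v)=v/(v+1)$, convexity gives
$B_j(v)\geq1-j/(v+1)$. For $5\leq v\leq n$, therefore,
\[
S(v)\geq\sum_{j\geq3}\Big(1-\frac{j}{v+1}\Big)_{+}
\geq\frac{(v-2)(v-1)}{2(v+1)}\geq\frac{v-1}{4}.
\]
For finite $n$ and $n\leq v\leq2n-2$,
\[
S(v)-\frac{v-1}4\geq(n-2)\Big(1-\frac{n+3}{2(v+1)}\Big)-\frac{v-1}4 .
\]
The right side is concave in $v$ and is nonnegative at $v=n$. At $v=2n-2$
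it has the sign of $2n^{2}-14n+17$, which is positive for $n\geq6$.

For $n=5$ the right side is nonnegative on $[5,7]$ and at least
$-\frac1{12}$ on $[7,8]$. Here $m\leq4$, so an interval of integration that
reaches beyond $7$ contains $[4,5]$. On $[4,5]$, (\ref{S1}) gives the
surplus $\frac1{28}\int_4^5(v-1)\,dv=\frac18$. This exceeds the possible
deficit $\frac1{12}$.
\end{proof}

\begin{lemma}
\label{lem-tau}
Let $5\leq n\leq\infty$. Then $\tau\leq2/x$ for $x\leq2$, and $\tau\leq1$
for $x\geq2$.
\end{lemma}

\begin{proof}
Summing (\ref{convex}) over odd $k$ with $3\leq k\leq n-1$ gives
\[
\cO-\cE\leq B_1-\tfrac12B_2+R,
\]
where $R=B_n-\frac12B_{n-1}$ if $n$ is finite and odd, and $R=0$ otherwise.
For finite $n$ we have $B_n\leq\min(1,x/5)B_{n-1}$. Hence $R\leq0$ for
$x\leq2$, $R\leq B_4/10$ for $x\leq3$, and $R\leq B_4/2$ always.

Let $x\leq2$. From $xB_1=2B_2+xB_1B_2$ we obtain
\[
x(\cO-\cE)\leq2B_2+xB_2\,\frac{x-1}{2(x+1)} .
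\]
Also $2B_4=\frac16x^{2}B_2(1-B_3)(1-B_4)\geq\frac5{42}x^{2}B_2$, by the
values at $x=2$. Since $5x^{2}-16x+21>0$, we have
$\frac{x-1}{2(x+1)}<\frac{5x}{42}$. Thus
$x(\cO-\cE)\leq2B_2+2B_4\leq2\cE$.

For $2\leq x\leq3$ we have $B_1\leq\frac53B_2$ and $B_2\leq\frac{21}5B_4$.
Therefore
$\cO-\cE\leq\frac76B_2+\frac1{10}B_4\leq B_2+\frac45B_4\leq\cE$.
For $x\geq3$ we have $B_1\leq\frac{17}{12}B_2$. Therefore
$\cO-\cE\leq\frac{11}{12}B_2+\frac12B_4\leq\cE$.
\end{proof}

\subsection{An eigenvalue at the centre: proof of Theorem~\ref{thm1}}
Fix $x$ and write $B_k=B_k(x)$. Put
\[
\hat a=a/\sqrt x,\qquad \hat b=b/\sqrt x,\qquad
\sigma=|w|^{2}/(4x),\qquad t=1-\sigma .
\]
If $\phi$ is the angle between $w$ and $d$, then
\begin{gather*}
\{|\hat a|^{2},|\hat b|^{2}\}=\{1+\eps,1-\eps\},\qquad
\zeta:=\hat a\,\overline{\hat b}=\xi+i\eta,\\
\xi=2\sigma-1,\qquad \eps=2\sqrt{\sigma t}\,|\cos\phi|,\qquad
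|\eta|=2\sqrt{\sigma t}\,|\sin\phi| .
\end{gather*}
In particular, $\xi^{2}+\eta^{2}+\eps^{2}=1$. Under $\langle\cdot\rangle$,
the variables $\eps$ and $|\eta|$ have the same distribution.

We have $r_*^{2}=x(1+\eps)$. By (\ref{erlang}) and the monotonicity of
$B_k$ in $k$,
\[
\prod_{j\neq k,l}\frac{Q_j(r_*^{2})}{Q_j(x)}
=\exp\Big(-\int_x^{r_*^{2}}\sum_{j\neq k,l}B_j(v)\,dv\Big)
\leq e^{-A(\eps)} .
\]
Define $\Phi=\pi^{2}J(a,b;r_*)/H(x)$. Then (\ref{J}) gives
\begin{equation}
\Phi\leq e^{-A(\eps)}\sum_{1\leq k<l\leq n}B_kB_l\,
|\hat a^{k}\hat b^{l}-\hat a^{l}\hat b^{k}|^{2}.
\label{Phi}
\end{equation}
At $w=0$ this is an equality, with $\hat b=-\hat a$, and $\Phi=4\cE\cO$.
This proves the formula for $F_N(0,x)$. It remains to prove that
\begin{equation}
\langle\Phi\rangle<4\cE\cO\qquad(0<\sigma<1).
\label{goal}
\end{equation}
Note that $0<\eps<1$ for almost every $\phi$.

\medskip
\noindent{\em The cases $n=2,3,4$.}
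Here we discard $e^{-A}$ and set $B_k=0$ for $k>n$. Put
$y_k=B_kB_{k+1}$ and $p=t(\sigma^{2}+t^{2})$. Then
$\cE\cO=y_1+y_2+y_3+B_1B_4$. We have
\[
|\hat a-\hat b|^{2}=4t,\quad |\hat a+\hat b|^{2}=4\sigma,\quad
\langle|\hat a\hat b|^{2k}\rangle\leq\langle1-\eps^{2}\rangle
=\sigma^{2}+t^{2}\quad(k\geq1).
\]
So the averaged squared modulus in (\ref{Phi}) is at most $4p$ if $l=k+1$,
and at most $16\sigma p$ if $l=k+2$.

For the pair $(1,4)$ write $\hat a=\omega+\delta$ and
$\hat b=\omega-\delta$, where $|\omega|^2=\sigma$ and $|\delta|^2=t$. Then
$\hat a\hat b(\hat a^{3}-\hat b^{3})
=2(3\omega^{4}\delta-2\omega^{2}\delta^{3}-\delta^{5})$. Its averaged
squared modulus is
\[
4t(9\sigma^{4}+4\sigma^{2}t^{2}+t^{4})\leq4(\sigma+t)^{5}=4,
\]
because $4\sigma^{4}t\leq\sigma^{5}+10\sigma^{3}t^{2}$. Next, by
log-concavity of $B_k$,
\[
B_1B_3+B_2B_4\leq\sqrt{y_1y_2}+\sqrt{y_2y_3}\leq(y_1+y_2+y_3)/\sqrt2 .
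\]
Combining these bounds,
\[
\tfrac14\langle\Phi\rangle\leq p(1+2\sqrt2\,\sigma)(y_1+y_2+y_3)+B_1B_4 .
\]
Finally, $1-p(1+3\sigma)=\sigma^{2}(5-10\sigma+6\sigma^{2})>0$ and
$2\sqrt2<3$. This proves (\ref{goal}) for $n\leq4$.

\medskip
\noindent{\em A common bound for $5\leq n\leq\infty$.}
Let $G(v)=\sum_{k=0}^{n-1}B_{k+1}v^{k}$, so that $G(\pm1)=\cO\pm\cE$. By
Lagrange's identity, (\ref{Phi}) becomes
\begin{equation}
\Phi\leq e^{-A(\eps)}(1-\eps^{2})
\big[G(1+\eps)G(1-\eps)-|G(\zeta)|^{2}\big].
\label{gram}
\end{equation}
For $1\leq k\leq n-1$, (\ref{erlang}) and monotonicity in $k$ give
\begin{equation}
kB_{k+1}\leq mB_k,\qquad kB_k\leq mB_{k-1}.
\label{ratio}
\end{equation}
Thus $G'\leq mG$ coefficient by coefficient, and so $G''\leq mG'$ on
$[0,\infty)$. It follows that
$(\log G)''\leq mG'/G-(G'/G)^{2}\leq m^{2}/4$. Therefore
\begin{equation}
G(1+\eps)G(1-\eps)\leq G(1)^{2}e^{Y},\qquad Y=m^{2}\eps^{2}/4 .
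\label{growth}
\end{equation}

We now bound $|G(\zeta)|$ from below. For odd $k$ we have
${\rm Re}\,\zeta^{k}\geq-1$. For even $k\geq2$, Taylor's formula in $\eta$
and Bernoulli's inequality give
\[
{\rm Re}\,\zeta^{k}\geq\xi^{k}-\tbinom k2\eta^{2}
\geq1-\tfrac k2(1-\xi^{2})-\tbinom k2\eta^{2}
=1-\tfrac12(k\eps^{2}+k^{2}\eta^{2}).
\]
Also $G(-1)^{2}-|G(\zeta)|^{2}\leq2G(-1)\,(G(-1)-{\rm Re}\,G(\zeta))$.
Consequently
\begin{equation}
\frac{G(-1)^{2}-|G(\zeta)|^{2}}{4\cE\cO}
\leq\min(\nu,\ \kappa_1\eps^{2}+\kappa_2\eta^{2}),
\label{exchange}
\end{equation}
where
\[
\nu=\frac{G(-1)^{2}}{4\cE\cO}=\frac{\tau^{2}}{4(1+\tau)},\qquad
\kappa_j=\frac{\cO-\cE}{4\cE\cO}
\sum_{\substack{2\leq k\leq n-1\\ k\ \mathrm{even}}}k^{j}B_{k+1}.
\]
From (\ref{ratio}) and from $k(k+1)B_{k+1}\leq x^{2}B_{k-1}$ we get
\begin{equation}
\kappa_1\leq\frac{m\tau}{4(1+\tau)},\qquad
\kappa_2\leq\frac{m^{2}\tau}{4},\qquad
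\kappa:=\kappa_1+\kappa_2\leq\frac{x^{2}\tau}{4}.
\label{kappa}
\end{equation}
Now $G(1)^{2}=4\cE\cO(1+\nu)$ and $(1+\nu)e^{Y}-\nu\leq e^{Y}(1+\nu Y)$.
So (\ref{gram}), (\ref{growth}) and (\ref{exchange}) yield
\begin{equation}
\frac{\Phi}{4\cE\cO}\leq e^{-A(\eps)}(1-\eps^{2})
\Big[e^{Y}(1+\nu Y)+\min(\nu,\ \kappa_1\eps^{2}+\kappa_2\eta^{2})\Big].
\label{master}
\end{equation}

\medskip
\noindent{\em Small triples, $x\leq2$.}
Here $m=x$. Lemma~\ref{lem-tau} and (\ref{kappa}) give
\[
\kappa\leq\frac x2\leq1,\qquad
\frac{\nu x^{2}}4\leq\frac{x}{4(x+2)}\leq\frac18 .
\]
We claim that
\begin{equation}
(1+\nu)Y-A(\eps)<(1-\kappa)\eps^{2}.
\label{claim}
\end{equation}
It suffices to show that
$A(\eps)/\eps^{2}>\frac{x^{2}}4+\frac x2-\frac78$. For $x\leq1$ the right
side is negative. For $1\leq x\leq2$ we use (\ref{A1}) and
\[
\frac{3x^{2}-2x}{7}-\frac{x^{2}}4-\frac x2+\frac78
=\frac{10x^{2}-44x+49}{56}>0 .
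\]
The last quadratic has discriminant $-24$. This proves (\ref{claim}).

For $0\leq\kappa\leq1$, the power series of the logarithm gives
$(1-\eps^{2})e^{(1-\kappa)\eps^{2}}\leq1-\kappa\eps^{2}$. Hence
(\ref{master}) implies
\[
\frac{\Phi}{4\cE\cO}\leq(1-\eps^{2})e^{(1+\nu)Y-A(\eps)}
+\kappa_1\eps^{2}+\kappa_2\eta^{2}<1+\kappa_2(\eta^{2}-\eps^{2}).
\]
Averaging over $\phi$ proves (\ref{goal}).

\medskip
\noindent{\em Large triples, $x\geq2$.}
Here $m\geq2$ and $\tau\leq1$. So $\nu\leq\frac18$, $\kappa_1\leq m/8$ and
$\kappa_2\leq m^{2}/4$. By (\ref{A2}),
\[
e^{-A(\eps)}(1-\eps^{2})e^{Y}\leq e^{-D},\qquad
D=\tfrac14m(m-1)\,\eps+\big(1-\tfrac18m^{2}\big)\eps^{2}\geq0 .
\]
The minimum in (\ref{master}) is at most
$\kappa_1\eps^{2}+\min(\nu,\kappa_2\eta^{2})$. Therefore
\[
\frac{\Phi}{4\cE\cO}\leq e^{-D}(1+\nu Y+\kappa_1\eps^{2})
+\min(\nu,\kappa_2\eta^{2}).
\]
Under the average we may replace the last term by
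$\theta=\min(\nu,\kappa_2\eps^{2})$. It is thus enough to prove that
\begin{equation}
e^{D}(1-\theta)>1+\nu Y+\kappa_1\eps^{2}.
\label{last}
\end{equation}
We have $\theta\leq\frac18$ and
$\theta\leq\sqrt{\nu\kappa_2}\,\eps\leq m\eps/\sqrt{32}$. Hence
$e^{D}(1-\theta)\geq1+\frac78D-m\eps/\sqrt{32}$. The difference of the two
sides of (\ref{last}) is therefore at least
\[
\Big[\frac{7m(m-1)}{32}-\frac{m}{\sqrt{32}}\Big]\eps
+\Big[\frac78-\frac{7m^{2}}{64}-\frac{m^{2}}{32}-\frac m8\Big]\eps^{2}.
\]
The first bracket is positive for $m\geq2$. Since $\eps\geq\eps^{2}$, the
expression is at least
\[
\frac{\eps^{2}}{64}\Big(5m^{2}-(22+8\sqrt2)\,m+56\Big).
\]
This is positive, because $(22+8\sqrt2)^{2}<33.4^{2}<1120$.

Thus (\ref{goal}) holds in all cases, which proves (\ref{main}).
Integrating over $x$ gives (\ref{marginal}). \qed

\subsection{A uniformly chosen eigenvalue: proof of Theorem~\ref{thm2}}
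Below, $c$ and $C$ denote positive constants independent of $N$. The
ensemble (\ref{jpdf}) is determinantal, with the projection kernel
$K_N(z,z')=\sum_{k=0}^{N-1}\varphi_k(z)\overline{\varphi_k(z')}$. Its
one-point function is $\rho_N(z)=Q_{N-1}(|z|^{2})/\pi$. Put
$\ell(z)=(|z|-\sqrt N)_+$. The central limit theorem and the Chernoff bound
for a Poisson variable give
\begin{equation}
\rho_N(z)\geq c\quad(|z|\leq\sqrt N),\qquad
\rho_N(z)\leq\pi^{-1}e^{-\ell(z)^{2}}\quad(z\in{\bf C}).
\label{rho}
\end{equation}

Let $\cJ_N(z;a,b;r)$ be the density of finding eigenvalues at $z$, $z+a$
and $z+b$, with no other eigenvalue within distance $r$ of $z$. With
$a=w/2+d$ and $b=w/2-d$,
\begin{equation}
g_N(w)=\frac1{2N}\iint\cJ_N(z;a,b;r_*)\,d^{2}d\,d^{2}z .
\label{gN}
\end{equation}
Define $\tilde g_N$ by the same formula with $r_*$ replaced by $|d|$. Since
$r_*^{2}\geq|d|^{2}+|w|^{2}/4$, we have $g_N\leq\tilde g_N$. Equality holds
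at $w=0$.

\medskip
\noindent{\em A dominating function.}
After conditioning on three eigenvalues, the others form a determinantal
process whose kernel is $K_N$ minus a projection of rank three
\cite{ShiraiTakahashi}. A determinantal process with a Hermitian kernel
avoids a set with probability at most $e^{-M}$, where $M$ is its mean
number of points in that set.

If $r\geq2\ell(z)$, the disc of radius $r$ about $z$ meets the disc of
radius $\sqrt N$ about $0$ in an area of at least $c\min(r^{2},N)$. By
(\ref{rho}) and Hadamard's inequality,
\begin{equation}
\cJ_N\leq\rho_N(z)\rho_N(z+a)\rho_N(z+b)
\big[{\bf 1}_{r<2\ell(z)}+e^{3-cN}+e^{3-cr^{2}}\big].
\label{dom}
\end{equation}
Take any $r\geq|d|$. Uniformly in $w$, the first term contributes at most
$CN^{-1}\int\ell^{2}\rho_N=O(N^{-1/2})$ to the integral (\ref{gN}). The
second contributes $O(Ne^{-cN})$. The third is at most
$C\rho_N(z)e^{-cr^{2}}$. In particular,
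\begin{equation}
\sup_{N,w}\tilde g_N(w)\leq C .
\label{bounded}
\end{equation}

\medskip
\noindent{\em Proof of (i).}
Call $z$ a bulk point if $|z|\leq\sqrt N-N^{1/4}$. The remaining points
have mass $o(1)$ under $\rho_N/N$. On discs of fixed radius about bulk
points, $K_N-K_\infty$ tends to zero uniformly. The correlation functions
of $K_\infty$ are translation invariant.

Expand $\cJ_N$ by inclusion and exclusion, and bound the terms by
Hadamard's inequality. This shows that $\cJ_N(z;a,b;r)\to J(a,b;r)/\pi$,
with $n=\infty$ in (\ref{J}). The convergence is uniform in bulk $z$ and in
bounded $a,b,r$. By (\ref{dom}), large values of $|d|$ or $|w|$ contribute
uniformly little as $N\to\infty$. This proves (i).

\medskip
\noindent{\em Proof of (ii).}
We have
\[
e^{-|z+a|^{2}-|z+b|^{2}}
=e^{-|w|^{2}/2}\,|e^{-\bar zw}|^{2}\,e^{-2|z|^{2}-2|d|^{2}} .
\]
The domain of integration that defines $\tilde g_N$ does not depend on $w$.
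So, by (\ref{jpdf}), $e^{|w|^{2}/2}\tilde g_N(w)$ is an integral of squared
moduli of entire functions of $w$. It is also rotation invariant. Averaging
over the argument of $w$ gives
\[
e^{|w|^{2}/2}\tilde g_N(w)=\sum_{j\geq0}c_{N,j}|w|^{2j},\qquad
c_{N,j}\geq0 .
\]
By (\ref{bounded}) at $w=1$, $\sum_jc_{N,j}\leq C$. Therefore
\begin{equation}
\tilde g_N(w)\leq g_N(0)+C|w|^{2}\qquad(|w|\leq1).
\label{smooth}
\end{equation}

Let $0<|w|\leq\frac12$. We bound $\tilde g_N-g_N$ from below by keeping
only configurations with exactly one further eigenvalue $z+s$ within
distance $3$ of $z$, and with
\[
1\leq|d|\leq2,\quad |\cos\phi|\geq\tfrac12,\quad |d|<|s|<r_*,\quad
\tfrac\pi3\leq\arg(s/d)\leq\tfrac{2\pi}3 .
\]
Here $r_*<3$ and $r_*^{2}-|d|^{2}\geq|w|/2$. So $s$ ranges over an area of
at least $\pi|w|/12$. The four points $0,a,b,s$ stay bounded and uniformly
separated.

As in the proof of (i), the density of these configurations converges
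uniformly for bulk $z$. The limit is the analogue of (\ref{J}) with
$3\times3$ minors, divided by $\pi$. Its term with indices $1,2,3$ is a
positive continuous factor times $|abs(a-b)(a-s)(b-s)|^{2}$, so the limit
is bounded below. Hence $\tilde g_N(w)-g_N(w)\geq c|w|$ for all large $N$.

For each of the finitely many other $N\geq4$, the same density is
continuous and positive by (\ref{jpdf}). Restricting to $|z|\leq1$ gives
the same bound with a smaller $c$. Together with (\ref{smooth}), this
proves (\ref{cusp}). By (i), the inequality passes to $f_\infty$.

\medskip
\noindent{\em Proof of (iii).}
By (ii) there is an $r_0>0$, independent of $N$, such that $g_N(w)<g_N(0)$
for $0<|w|\leq r_0$. By (\ref{marginal}),
$\sup_{|w|\geq r_0}f_\infty(w)<f_\infty(0)$. By (i), this strict inequality
also holds for $g_N$ when $N$ is large.

\medskip
\noindent{\em Proof of (iv).}
For $n=\infty$ we use the hole probability asymptotics
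$\log H(x)\sim-x^{2}/4$ \cite{GHS,Forrester}. Since $Q_k\geq e^{-x}$, we
have $4\cE\cO\leq(\sum_kB_k)^{2}\leq e^{2x}$. The upper bound now follows
from (\ref{marginal}).

For the lower bound, keep only the term $(k,l)=(1,2)$ of (\ref{J}), and
integrate over $\frac12\leq|d|\leq1$. For $|w|\geq4$ this gives
$f_\infty(w)\geq c\,e^{-2y}H(y)$, where $y=(|w|/2+1)^{2}$. \qed

\subsection{Independent entries: proof of Corollary~\ref{cor}}
We use the theorem of Maltsev and Osman \cite[Theorem 2.2]{MaltsevOsman}.
Under our assumptions it states the following. For each fixed $|u|<1$, all
correlation measures of the points $Z_i-\sqrt Nu$ converge, on smooth
compactly supported test functions, to those of the infinite Ginibre
process. That process is determined by its correlation functions, so the
point processes converge in distribution.

Let $h\geq0$ be bounded and continuous. Let $\psi\geq0$ be continuous and
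compactly supported, with integral one. Write $W_i$ for the second
difference at $Z_i$, and put
\[
L_N(u)=\sum_i\psi(Z_i-\sqrt Nu)\,h(W_i).
\]
The limiting process almost surely has no ties among distances. Hence, for
$|u|<1$, $L_N(u)$ converges in distribution to the same functional of that
process. The mean of the limit is $\pi^{-1}\int hf_\infty$.

Since $E\,h(W)=\int_{\bf C}E\,L_N(u)\,d^{2}u$, Fatou's lemma on the unit
disc gives $\liminf E\,h(W)\geq\int hf_\infty$. Applying this also to
$\sup h-h$ proves the convergence. \qed

\section{Conclusions}
\label{sect-conclusions}
The result for three complex eigenvalues extends as follows. {\em In the
Ginibre ensemble of any dimension $N\geq3$, the second difference of a
central eigenvalue and its two nearest neighbours has its unique most
probable value at zero. This remains true after the size of the triple has
been fixed.} In the limit $N\to\infty$ the law describes a typical
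eigenvalue, and the limiting distribution is the same for all the matrices
of Corollary~\ref{cor}. For the Coulomb gas, the most probable displacement
of a typical charge from the midpoint of its two nearest neighbours is
zero.

The formula (\ref{duras}) does not predict the shape of the limiting
density. It is smooth at the origin and has a Gaussian tail. Already a
fourth eigenvalue produces a conical peak, because it must stay outside the
disc that contains the two neighbours. In the limit $N\to\infty$ the same
constraint makes the exponent of the tail quartic.

The threshold $N_0$ in Theorem~\ref{thm2} is not explicit. For a uniformly
chosen eigenvalue with $4\leq N<N_0$, we have proved only that the origin
is a strict local maximum. We make no claim about arbitrarily labelled
triples with $N>3$, or about monotonicity of the densities in $|w|$.

\section{Acknowledgements}
\label{sect-acknowledgements}
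The question and the name of the law come from
\cite{Duras2000,Duras2003}. The nearest-neighbour triple and the expansion
(\ref{J}) come from the work on complex spacing ratios
\cite{SRP,DusaWettig,Akemann,Kawabata}.

\end{document}
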